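\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\sh}{\mathsf S}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{The Optimal Communication Complexity of Decentralized Non-Convex Optimization on Every Graph: A Prediction, Estimation and Tracking Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
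\maketitle

\begin{abstract}
Decentralized methods for smooth non-convex problems are usually analyzed through the spectral gap $\gamma$ of the network. The resulting bounds are tight on some graphs and far from tight on others.

In this work we determine the communication complexity on every graph. Suppose that $m$ nodes hold $n$ samples each, the sample losses are $L$-smooth, the initial gap is $\Delta$, and the target for the squared gradient norm is $\epsilon<L\Delta$. We define an explicit graph parameter $\kappa$ and prove that $\Theta(D+\kappa L\Delta/\epsilon)$ rounds are necessary and sufficient, where $D$ is the diameter and the constants are absolute. The lower bound holds for all randomized first-order algorithms. The upper bound is attained by a method named D-PET (decentralized prediction, estimation and tracking), which for $n\ge m$ also has the optimal sample complexity $\cO(mn+\sqrt{mn}\,L\Delta/\epsilon)$. The parameter $\kappa$ is always $\cO(\gamma^{-1/2})$, and it can be bounded while both $\gamma^{-1/2}$ and $D$ grow polynomially in $m$. These results allow several vectors per message. With one vector per round, D-PET is within a factor $\cO(\log m)$ of optimal on every graph. The same round bounds hold for online problems.
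\end{abstract}

\section{Introduction}
When data are spread over many machines and there is no server, the machines must reach a common model by exchanging messages with their neighbors. We study the number of samples and of communication rounds needed to do so for the problem
\begin{equation}\label{P}
\min_{w\in\R^d} f(w)=\frac1m\sum_{i=1}^m f^i(w).
\end{equation}
The smooth, possibly non-convex function $f^i$ is available only to node $i$ of an undirected graph $\mathcal G=(\cV,\mathcal E)$. The local functions take one of two forms.
\begin{enumerate}
\item {\bf Finite-Sum Setting:} $f^i=\frac1n\sum_{j=1}^n f^i_j$.
\item {\bf Online Setting:} $f^i=\E_{\xi\sim\mathcal D_i}[f^i_\xi]$.
\end{enumerate}
Let $L$ be the smoothness constant. Local outputs $x_1,\dots,x_m$ with mean $\bar x$ form an $\epsilon$ stationary solution if
\begin{equation}\label{eq:h}
\E h\le\epsilon,\qquad h:=\Big\|\frac1m\sum_i\nabla f^i(x_i)\Big\|^2+\frac{L^2}{m}\sum_i\|x_i-\bar x\|^2 .
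\end{equation}
This is the measure of Sun, Lu and Hong \cite{dget}, with a factor $L^2$ inserted to make it scale invariant. Our algorithm ends in exact consensus, so our upper bounds hold for either version. Note that $\|\nabla f(\bar x)\|^2\le 2h$.

Throughout, $\Delta$ bounds the initial gap and
\[
K:=L\Delta/\epsilon>1 .
\]
We write $D$ for the diameter and $\bar D=m^{-2}\sum_{i,j}\dist(i,j)$ for the mean distance. Let $J=\frac1m\one\one^\top$. A mixing matrix with gap $\gamma\in(0,1)$ is a symmetric matrix $W$, supported on the edges and the diagonal, with $W\one=\one$ and $\|W-J\|\le1-\gamma$. In our statements, $\cO,\Omega,\Theta$ hide absolute constants only.

The D-GET method of \cite{dget} solves the finite-sum problem with $\cO(mn+m\sqrt n\,K)$ samples and $\cO(K)$ rounds, up to factors that depend on the network. The optimal sample complexity has since been found. We ask for the optimal dependence of the rounds on the network.

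\subsection{Related Works}
\subsubsection{Decentralized Optimization}
Communication lower bounds are usually proved by splitting a hard function between two distant groups of nodes \cite{arjsha,scaman}. For non-convex problems this gives $\Omega(\gamma^{-1/2}K)$ rounds on suitably chosen graphs \cite{sunhong,ludesa,yuan}, and gossip with Chebyshev acceleration matches this. Scaman et al.\ \cite{scaman} already noted that such results do not show $\gamma$ to be the right quantity on a general graph.

Methods that relay information along trees depend on the diameter instead \cite{relay,youpu}, and the analysis of You and Pu \cite{youpu} also involves the mean distance to a root. Tyurin \cite{tyurin} obtains nearly optimal time complexities in a different model, with bandwidth constraints. Yarmoshik and Klimenko \cite{yk} prove lower bounds for convex problems on time-varying graphs. We know of no earlier bound for \eqref{P} that is tight on every graph.

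\subsubsection{Variance Reduction}
On one machine with $N$ components, the recursive estimator of SARAH and SPIDER \cite{sarah,spider} needs $\cO(N+\sqrt N K)$ samples. Peng, Tang and Jia \cite{peng} proved that $\Omega(N+\sqrt NK)$ are necessary for randomized algorithms, even when every component is $L$-smooth, provided $N$ and $K$ exceed absolute constants. With $N=mn$, this bound applies to any network. For online problems with variance $\sigma^2$ and mean-squared smoothness, the optimal order is $\sigma^2/\epsilon+\sigma K/\sqrt\epsilon$ \cite{spider,arjevani}.

\subsubsection{Decentralized Variance Reduction}
D-GET combined the recursive estimator with gradient tracking \cite{next}. GT-SARAH \cite{gtsarah} and DESTRESS \cite{destress} improved its dependence on $m$ and $\gamma$. The strongest finite-sum result we know is DEAREST$^+$ by Luo et al.\ \cite{dearest}. It has optimal sample complexity and uses $\tilde\cO(\gamma^{-1/2}K)$ rounds, and it needs only global smoothness conditions, which are weaker than ours. For recent work on the online problem see \cite{cwl}.

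\subsection{Our Contribution}
We define a graph parameter $\kappa$ (Definition~\ref{def:kappa}) and show that on every connected graph the optimal number of rounds is
\[
\Theta(D+\kappa K).
\]
The upper bound is Corollary~\ref{cor} and the lower bound is Theorem~\ref{th:lower}. For $n\ge m$, the same algorithm has optimal sample complexity. Table~\ref{tab} compares the bounds.

We always have $\kappa=\cO(\min\{\gamma^{-1/2},\bar D\})$, and the gain can be polynomial. For example, attach a path of length $\sqrt m$ to a clique. Then $\bar D=\cO(1)$, while $\gamma^{-1/2}=\Omega(\sqrt m/\log m)$ for every mixing matrix. The optimal number of rounds is $\Theta(\sqrt m+K)$, whereas bounds through $\gamma$ or $D$ give about $\sqrt m\,K$.

Two limitations remain. First, for $m>n$ we attain the optimal rounds and the optimal samples separately, but together only up to a factor $\log(2+m/n)$ in the rounds. Second, the exact bound allows a message to hold several vectors, as in the lower bound model of \cite{dearest}. With one broadcast vector per round, as in \cite{dget}, our bound is within $\cO(\log m)$ of optimal on every graph. Even that bound is never worse than the bound of DEAREST$^+$ under Assumption~\ref{A1}.

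\begin{table}[t]
\centering\small
\caption{Orders of complexity for the finite-sum problem, with $K=L\Delta/\epsilon$.}\label{tab}
\begin{tabular}{lll}
\toprule
Algorithm & Samples & Rounds\\
\midrule
D-GET \cite{dget} (network factors omitted) & $mn+m\sqrt nK$ & $K$\\
DESTRESS \cite{destress} (logarithms omitted) & $mn+\sqrt{mn}K$ & $\gamma^{-1/2}(\sqrt{mn}+K)$\\
DEAREST$^+$ \cite{dearest} & $mn+\sqrt{mn}K$ & $\gamma^{-1/2}(K\log(mn)+\log\frac1\epsilon)$\\
{\bf D-PET} & $mn+(\sqrt{mn}+m)K$ & $D+\kappa K$\\
{\bf D-PET} & $mn+\sqrt{mn}K$ & $D+\kappa K\log(2+\frac mn)$\\
{\bf D-PET}, one vector per round & $mn+\sqrt{mn}K$ & $D+\min\{\bar D,\gamma^{-1/2}\log(2+\frac mn)\}K$\\
\midrule
Lower bound, every graph & $mn+\sqrt{mn}K$ \cite{peng} & $D+\kappa K$ (Theorem~\ref{th:lower})\\
\bottomrule
\end{tabular}
\end{table}

\section{The Finite Sum Setting}
\begin{assumption}\label{A1}
All nodes start from a point $w^0$ with $f(w^0)-\inf f\le\Delta$. For every $i$ and all $w,w'$,
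\[
\frac1n\sum_{j=1}^n\|\nabla f^i_j(w)-\nabla f^i_j(w')\|^2\le L^2\|w-w'\|^2 .
\]
\end{assumption}
This holds if every $f^i_j$ is $L$-smooth, which is the hypothesis of \cite{dget}. Our hard instances satisfy that stronger hypothesis.

\begin{assumption}\label{A2}
The graph is connected, has $m\ge2$ nodes, and is known to the nodes.
\end{assumption}

\begin{definition}[Sample Complexity]
An oracle call gives node $i$ the value and gradient of one $f^i_j$ at a point of its choice. The sample complexity is the expected number of calls made by all nodes together.
\end{definition}

\begin{definition}[Communication Complexity]
In one round, each node may send a message to each neighbor. The round is \emph{single-vector} if each node only broadcasts one vector of $\R^d$. The communication complexity is the largest number of rounds used.
\end{definition}

\begin{definition}[Graph Parameter]\label{def:kappa}
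For an integer $\tau\ge1$, let
\[
\vartheta(\tau)=\max\Big\{\Big\langle\frac1m\sum_iU_i,\frac1m\sum_jV_j\Big\rangle:\ \|U_i\|,\|V_j\|\le1,\ \ \langle U_i,V_j\rangle=0\text{ if }\dist(i,j)<\tau\Big\},
\]
where the vectors lie in any Euclidean space. For $\delta:\cV\to\{0,1,2,\dots\}$ and $k\ge 0$, let $\phi_k$ be the fraction of nodes with $2^k\le\delta_i<2^{k+1}$. Maximizing over arrays $A_{jk}\ge0$, $0\le j\le k$, put
\begin{equation}\label{eq:N}
\cN(\delta)^2=\max\Big\{\sum_j\Big(\sum_{k\ge j}\phi_kA_{jk}\Big)^2:\ \sum_{j,k}4^{-k}A_{jk}^2\le1,\ \ \max_k\sum_j4^{-j}A_{jk}^2\le1\Big\}.
\end{equation}
Finally,
\[
\kappa_1=\max_\tau\ \tau\,\vartheta(\tau),\qquad
\kappa_2=\max_{B\subseteq\cV,\ |B|\ge m/2}\cN(\dist(\cdot,B)),\qquad \kappa=\kappa_1+\kappa_2 .
\]
\end{definition}

The quantity $\vartheta(\tau)$ is a bipartite analogue of the Lov\'asz theta function \cite{lovasz}. It measures how hard it is to average over the network using only distances below $\tau$. Taking $U$ and $V$ to be indicators of two sets gives
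\begin{equation}\label{eq:sets}
\vartheta(\tau)\ge|A||B|/m^2\quad\text{whenever }\dist(A,B)\ge\tau .
\end{equation}
The quantity $\cN(\delta)$ is the cost of working with nodes that lag by $\delta_i$ rounds. In the analysis, $A_{jk}$ will be the error, at time scale $2^j$, of the nodes with lag about $2^k$. The choice $A_{kk}=2^k$ and Minkowski's inequality give
\begin{equation}\label{eq:Nbounds}
\max_k2^k\phi_k\le\cN(\delta)\le\sum_k2^k\phi_k\le\frac1m\sum_i\delta_i .
\end{equation}

\begin{lemma}[Size of the Parameter]\label{lem:kappa}
For every connected graph and every mixing matrix on it:
\begin{enumerate}
\item[(a)] $\kappa_1\ge\max\{2/9,\ D/(12\sqrt m)\}$.
\item[(b)] $\kappa=\cO(\min\{\bar D,\gamma^{-1/2}\})$, $D=\cO(\gamma^{-1/2}\log m)$ and $\bar D=\cO(\kappa_1\log m)$.
\item[(c)] $\kappa_2=\cO(\kappa_1\sqrt{\log\log(D+15)})$. There are arbitrarily large trees with $\kappa_1=\cO(1)$ and $\kappa_2=\Theta(\sqrt{\log\log m})$.
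\end{enumerate}
\end{lemma}
By (c), the simpler parameter $\kappa_1$ is nearly the answer, but the term $\kappa_2$ cannot be dropped.

\subsection{Algorithm Design}
Gossip is slow when a few nodes are badly connected. Sending everything to a root is wasteful on an expander, where most pairs are far apart although averaging is fast. We therefore run gradient tracking on a well connected core, and let the other nodes contribute with a delay.

\begin{definition}[Scheme]
A scheme consists of the following.
\begin{itemize}
\item A core $S\subseteq\cV$ with a positive probability vector $\mu$. We write $\|a\|_\mu^2=\sum_s\mu_s\|a_s\|^2$.
\item A matrix $P\in\R^{S\times S}$ and a range $\tau$, such that $P\one=\one$, $\mu^\top P=\mu^\top$, $\|P-\one\mu^\top\|_\mu\le\frac12$, and $P_{ss'}=0$ if $\dist(s,s')>\tau$. The entries of $P$ may be negative.
\item A proxy map $\pi:\cV\to S$ with $|\pi^{-1}(s)|\le8m\mu_s$, and integers $\delta_i\ge\dist(i,\pi(i))$.
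\end{itemize}
\end{definition}

Two schemes are immediate. The \emph{gossip scheme} has $S=\cV$, uniform $\mu$, $\pi(i)=i$ and $\delta=0$. Its matrix $P$ is the Chebyshev polynomial of $W$ in \eqref{eq:cheb}, with $\tau=\cO(\gamma^{-1/2})$. The \emph{tree scheme} has $S=\{o\}$, $\tau=0$ and $\delta_i=\dist(i,o)$, where $o$ minimizes $\sum_i\dist(i,o)$. It has $\cN(\delta)\le\bar D$ by \eqref{eq:Nbounds}.

Fix a scheme. Let $H$ be the least power of two with $H\ge\max\{1,\cN(\delta)\}$. Let $\ell_i\ge1$ be the least power of two with $\ell_iH>\delta_i$. Each core node $s$ keeps an iterate $x_s^t$ and a tracker $y_s^t$. An iteration has three steps.
\begin{itemize}
\item \emph{Prediction.} Node $i$ sees the iterates of its proxy with lag $\ell_i$. It extrapolates them, and corrects the resulting gradient by the error it made $\ell_i$ iterations earlier:
\begin{equation}\label{eq:pred}
p_i^t=2x_{\pi(i)}^{t-\ell_i}-x_{\pi(i)}^{t-2\ell_i},\qquad
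G_{ij}^t=\nabla f^i_j(p_i^t)+\nabla f^i_j(x_{\pi(i)}^{t-\ell_i})-\nabla f^i_j(p_i^{t-\ell_i}).
\end{equation}
\item \emph{Estimation.} Given a batch size $b>0$, node $i$ draws $\lceil b\rceil$ independent samples and keeps each independently with probability $b/\lceil b\rceil$. The weighted increments are collected at the proxies:
\begin{equation}\label{eq:est}
v_i^t=\frac1b\sum_{j\text{ kept}}(G_{ij}^t-G_{ij}^{t-1}),\qquad \hat v_s^t=\frac1{m\mu_s}\sum_{i:\pi(i)=s}v_i^t .
\end{equation}
\item \emph{Tracking.} With $\nu=1+\lceil\log_2(1+1/b)\rceil$, the core computes
\begin{equation}\label{eq:track}
x^t=P^\nu(x^{t-1}-\alpha y^{t-1}),\qquad y^t=P^\nu(y^{t-1}+\hat v^t).
\end{equation}
\end{itemize}

\begin{algorithm}[h]
\caption{D-PET}\label{alg}
\begin{algorithmic}
\State {\bf Input:} a scheme, $w^0,\alpha,q,b,T$
\State Set $w=w^0$ and draw $\hat T$ uniformly from $\{0,\dots,T-1\}$
\State Split $\hat T$ iterations into epochs of length $q$, the last one possibly shorter
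\For{each epoch, of length $q'$}
\State Compute $g=\nabla f(w)$ along a breadth-first tree and broadcast it
\State Set $x_s^t=w$ for $t\le0$ and $y_s^0=g$, for all $s\in S$
\State Perform \eqref{eq:pred}--\eqref{eq:track} for $t=1,\dots,q'$
\State Compute $w=\sum_s\mu_sx_s^{q'}$ along the tree and broadcast it
\EndFor
\State {\bf Output:} $w$ at every node
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:time}
An iteration takes $2H+\nu\tau$ rounds. In the first $2H$ rounds, all messages between nodes and their proxies advance along shortest paths. The remaining rounds apply $P^\nu$. Between the computation of $x^{t-\ell_i}$ and the use of $v_i^t$ there are $2H\ell_i>2\delta_i$ relay rounds, which suffice for the round trip. Each epoch needs $\cO(D)$ further single-vector rounds.
\end{remark}

\begin{remark}\label{rem:single}
The gossip and tree schemes can be run with single-vector rounds, at the cost of a factor two. For gossip, use the Chebyshev recursion. For the tree, let the root finish iteration $t$ at time $2Ht$ and send $x^t$ down a breadth-first tree. At time $2Ht-\delta_i$, node $i$ adds $v_i^t$ to the sums received from its children and passes the result up. It has $x^{t-\ell_i}$ by then. If that time is negative, the sum is zero and nothing is sent. So each node sends at most two vectors per round.
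\end{remark}

\begin{remark}
Estimation and tracking follow D-GET \cite{dget}, and batches smaller than one sample per node appear in \cite{destress,dearest}. The correction in \eqref{eq:pred} is in the spirit of optimistic gradient methods \cite{optimistic}. Asynchronous methods are known to pay for the average delay \cite{async}. Extrapolation and correction together reduce that cost to $\cN(\delta)$.
\end{remark}

\subsection{Convergence Analysis}
\noindent{\bf Step 1.} We first obtain a good scheme from the dual of the semidefinite program for $\vartheta$. The dual approximates $J$ by a matrix of short range, a question also studied for asymptotic expanders \cite{klvz}.

\begin{lemma}[Optimal Scheme]\label{lem:scheme}
Every connected graph has a scheme with $\tau=\cO(\kappa_1)$ and $\cN(\delta)\le\kappa_2$.
\end{lemma}

\noindent{\bf Step 2.} Next we bound the prediction error along an arbitrary path. For a sequence $a$, write $\dot a^t=a^t-a^{t-1}$ and $\|a\|_2^2=\sum_{t\in\mathbb Z}\|a^t\|^2$. Let $G_i[z]$ be the sequence defined by \eqref{eq:pred} with $f^i$ in place of $f^i_j$ and $z$ in place of $x_{\pi(i)}$.

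\begin{lemma}[Prediction Error]\label{lem:pred}
If $z:\mathbb Z\to\R^d$ and $\dot z$ has finite support, then
\[
\Big\|\frac1m\sum_iG_i[z]-\nabla f(z)\Big\|_2\le35L\|\dot z\|_2 .
\]
\end{lemma}

\noindent{\bf Step 3.} A small-gain argument, in the style of \cite{diging}, then controls the sampling and consensus errors. In an epoch of length $q'\le q$, let $\bar x^t=\sum_s\mu_sx_s^t$, $\bar y^t=\sum_s\mu_sy_s^t$, and $\tn{a}^2=\E\sum_{t=0}^{q'-1}\|a^t\|^2$. To cover the online case as well, we allow an initial error $\E\|g-\nabla f(w)\|^2\le\sigma_0^2$. In the present section $\sigma_0=0$.

\begin{lemma}[Tracking Error]\label{lem:track}
If $\alpha=1/(240L)$ and $b\ge q/m$, then
\[
\tn{\bar y-\nabla f(\bar x)}\le\sqrt{q'}\,\sigma_0+\tfrac14\tn{\bar y}.
\]
\end{lemma}

\noindent{\bf Step 4.} The descent of $f(\bar x^t)$ absorbs the last term, which gives the following result.

\begin{theorem}\label{th:main}
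Suppose Assumptions~\ref{A1} and~\ref{A2} hold. Run Algorithm~\ref{alg} with any scheme and with
\[
\alpha=\frac1{240L},\qquad q=\lceil\sqrt{mn}\,\rceil,\qquad b\ge\frac qm,\qquad T=\lceil960K\rceil .
\]
Then its output is $\epsilon$ stationary. It uses $\cO(mn+mbK)$ samples and $\cO\big(D+(\kappa_1+\cN(\delta)+\nu\tau)K\big)$ rounds.
\end{theorem}

\begin{corollary}\label{cor}
D-PET finds an $\epsilon$ stationary solution with each of the following guarantees.
\begin{enumerate}
\item[(i)] $\cO(D+\kappa K)$ rounds and $\cO(mn+(\sqrt{mn}+m)K)$ samples.
\item[(ii)] $\cO(D+\kappa K\log(2+m/n))$ rounds and $\cO(mn+\sqrt{mn}K)$ samples.
\item[(iii)] $\cO(D+\min\{\bar D,\gamma^{-1/2}\log(2+m/n)\}K)$ single-vector rounds and $\cO(mn+\sqrt{mn}K)$ samples.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), use the scheme of Lemma~\ref{lem:scheme} with $b=\max\{1,q/m\}$, so that $\nu=2$. For (ii), use it with $b=q/m$, so that $\nu=\cO(\log(2+m/n))$. For (iii), take $b=q/m$ and the better of the tree and gossip schemes, and apply Remark~\ref{rem:single} and Lemma~\ref{lem:kappa}(b).
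\end{proof}

\section{The Online Setting}
\subsection{The Proposed Algorithm}
Here Assumption~\ref{A1} is read with $\E_\xi$ in place of the average over $j$. We also need the usual conditions on the noise.
\begin{assumption}\label{A3}
Samples are independent. For all $i$ and $w$, $\E_\xi\nabla f^i_\xi(w)=\nabla f^i(w)$ and $\E_\xi\|\nabla f^i_\xi(w)-\nabla f^i(w)\|^2\le\sigma^2$.
\end{assumption}
Set $n=\max\{1,\lceil4\sigma^2/(m\epsilon)\rceil\}$. In Algorithm~\ref{alg}, let $g$ be the average of $n$ fresh sample gradients from each node, and draw the samples in \eqref{eq:est} from $\mathcal D_i$.

\subsection{Convergence Analysis}
\begin{theorem}\label{th:online}
Under Assumptions~\ref{A1}--\ref{A3}, Theorem~\ref{th:main} and Corollary~\ref{cor} hold for the online method with this value of $n$. In particular, it finds an $\epsilon$ stationary solution with $\cO(D+\kappa K)$ rounds and $\cO(\sigma^2/\epsilon+(\sigma/\sqrt\epsilon+m)K)$ samples.
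\end{theorem}
The sample bound has the optimal order \cite{arjevani} when $\epsilon\le\sigma^2/m^2$.

\section{The Lower Bound}
We now allow any randomized algorithm. The nodes may share random bits, send arbitrary messages, and query arbitrary points. We only require some finite bound $Q$ on the number of oracle calls, since otherwise a node could learn its whole function and transmit it. Our instances have $f^i_j=f^i$ for all $j$, so they apply to both settings.

\smallskip\noindent{\bf Step 1.} We reduce the problem to finding functions with suitable invariant subspaces. The reduction uses the random rotation method of Carmon et al.\ \cite{carmon}.

\begin{definition}[Obstruction]
An obstruction of length $R$ consists of $L_0$-smooth functions $F^i:\R^p\to\R$ and subspaces $E_i(t)\subseteq\R^p$, for $i\in\cV$ and $0\le t\le R$. With $F=\frac1m\sum_iF^i$, we require, for some $\Delta_0,g_0>0$:
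\begin{enumerate}
\item[(O1)] $F(0)-\inf F\le\Delta_0$ and $\inf_x\langle\nabla F(x),x\rangle>-\infty$.
\item[(O2)] $\nabla F^i(E_i(t))\subseteq E_i(t)$, and $E_j(t)\subseteq E_i(t+1)$ whenever $\dist(i,j)\le1$.
\item[(O3)] $\|\nabla F\|\ge g_0$ on $E_*=\sum_iE_i(R)$.
\end{enumerate}
Its \emph{cost} is $L_0\Delta_0/g_0^2$.
\end{definition}

\begin{lemma}[Reduction]\label{lem:red}
There is an absolute constant $C$ with the following property. Suppose there is an obstruction of length $R$ and cost at most $K/C$. Then for every $Q$ and all large $d$, no algorithm with at most $R$ rounds and $Q$ calls achieves \eqref{eq:h} on all instances with $L$-smooth $f^i$ and gap at most $\Delta$.
\end{lemma}

\noindent{\bf Step 2.} For $\kappa_1$ we build a chain in which node $i$ reveals only the direction $U_i$ of each link, and needs the direction $V_i$ to unlock the next link. This generalizes the classical construction with two distant sets.

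\begin{lemma}[Averaging Obstruction]\label{lem:ob1}
If $\vartheta(\tau)>0$, then for every integer $T\ge1$ there is an obstruction of length $T\tau-1$ and cost $\cO(T/\vartheta(\tau))$.
\end{lemma}

\noindent{\bf Step 3.} For $\kappa_2$ we let nodes at many different distances delay the same chain simultaneously.

\begin{lemma}[Delay Obstruction]\label{lem:ob2}
There is an absolute constant $C$ such that the following holds if $\kappa_2\ge C\kappa_1$. For all integers $T\ge1$ and $0\le R\le\kappa_2T/12-D$, there is an obstruction of length $R$ and cost $\cO(T)$.
\end{lemma}

\begin{theorem}\label{th:lower}
Fix a connected graph with $m\ge2$, any $n$ and $Q$, and any $L,\Delta,\epsilon$ with $K>1$. Let $d$ be large enough. Suppose that a randomized algorithm with at most $Q$ calls achieves \eqref{eq:h} on all instances with $L$-smooth components and gap at most $\Delta$. Then it uses $\Omega(D+\kappa K)$ rounds.
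\end{theorem}

\section{Concluding Remarks}
The communication complexity of smooth non-convex optimization on a given graph is $\Theta(D+\kappa L\Delta/\epsilon)$. For $n\ge m$, it is attained together with the optimal sample complexity. We do not know whether both optima can always be attained together when $m$ is much larger than $n$. Nor do we know whether the exact bound can always be attained by linear operations with one vector per round.

\appendix

\section{Proof of Lemma~\ref{lem:kappa}}
By \eqref{eq:sets}, for $|B|\ge m/2$ and integers $t\ge1$,
\begin{equation}\label{eq:tail}
\tfrac1m|\{i:\dist(i,B)\ge t\}|\le2\vartheta(t)\le2\kappa_1/t .
\end{equation}

(a) Splitting $\cV$ into two nearly equal parts gives $\vartheta(1)\ge2/9$. Take a shortest path of length $D$. Every node is at distance at least $D/2$ from one of its endpoints. So for some endpoint $o$, the set $B=\{i:\dist(i,o)\ge D/2\}$ has at least $m/2$ nodes. At least $D/4$ nodes lie within distance $D/4$ of $o$, and they are at distance at least $D/4$ from $B$. Hence $\kappa_1\ge D^2/(32m)$. The geometric mean of the two bounds is $D/(12\sqrt m)$.

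(b) Clearly $\vartheta(\tau)$ is at most the fraction of pairs at distance at least $\tau$, so $\kappa_1\le\bar D$. Also $\dist(i,B)\le\frac2m\sum_j\dist(i,j)$ if $|B|\ge m/2$, so $\kappa_2\le2\bar D$ by \eqref{eq:Nbounds}.

Let $T_k$ be the Chebyshev polynomial of degree $k$. The matrix $M=T_{\tau-1}(\frac W{1-\gamma})/T_{\tau-1}(\frac1{1-\gamma})$ vanishes on pairs at distance at least $\tau$, and it satisfies
\begin{equation}\label{eq:cheb}
M\one=\one,\qquad\|M-J\|\le2e^{-(\tau-1)\sqrt\gamma}.
\end{equation}
The objective defining $\vartheta(\tau)$ equals $\frac1m\sum_{i,j}(J-M)_{ij}\langle U_i,V_j\rangle$, so $\vartheta(\tau)\le2e^{-(\tau-1)\sqrt\gamma}$. This gives $\kappa_1=\cO(\gamma^{-1/2})$. With \eqref{eq:Nbounds} and \eqref{eq:tail} it gives $\kappa_2\le\sum_k2^{k+1}\vartheta(2^k)=\cO(\gamma^{-1/2})$. Once $\|M-J\|<1/m$, no entry of $M$ vanishes, which bounds $D$.

For the last claim, take the scheme and the set $B$ from Appendix~\ref{app:scheme}, where $\mu_s\ge1/(4m)$ on $B$. We have $|(P^k)_{ss'}-\mu_{s'}|\le2^{-k}\sqrt{\mu_{s'}/\mu_s}$. So $(P^k)_{ss'}\ne0$ for $s,s'\in B$ once $2^k>4m$, and any two nodes of $B$ are within distance $\cO(\kappa_1\log m)$. By \eqref{eq:tail}, the mean distance to $B$ is $\cO(\kappa_1\log m)$ as well.

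(c) There are at most $\ell=\lfloor\log_2D\rfloor+1$ nonempty levels, and $2^k\phi_k\le2\kappa_1$ by \eqref{eq:tail}. Put $r=\lceil\log_2(\ell+1)\rceil$. By Cauchy--Schwarz and the first constraint in \eqref{eq:N}, the terms with $k-j<r$ contribute at most $2\kappa_1\sqrt r$ to $\cN$. The second constraint gives $\sum_{j\le k-r}4^{-k}A_{jk}^2\le4^{-r}$. So by Minkowski's inequality the other terms contribute at most $2\kappa_1\ell2^{-r}\le2\kappa_1$.

For the example, let $r\ge1$ and $\ell=r4^r$. Take a path with vertices $o_0,\dots,o_{2^\ell}$, and attach $2^{2\ell-k}$ leaves to $o_{2^k-1}$ for each $0\le k<\ell$. Attach $4^{\ell+1}$ further leaves to $o_0$, and let $B$ consist of these and $o_0$. Then $|B|\ge m/2$ and $m\le8\cdot4^\ell$. The fraction of nodes at distance at least $t$ from $o_0$ is $\cO(1/t)$, so $\kappa_1=\cO(1)$. On the other hand, $\phi_k\ge2^{-k}/8$ for $k<\ell$. Set $A_{jk}=2^k/\sqrt\ell$ when $r$ divides $j$ and $j\le k<j+r\le\ell$, and $A_{jk}=0$ otherwise. This array is admissible and gives $\kappa_2^2\ge r/64=\Omega(\log\log m)$. \qed

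\section{Proof of Lemma~\ref{lem:scheme}}\label{app:scheme}
Take $\tau=\lceil10^4\kappa_1\rceil$, so that $\vartheta(\tau)\le10^{-4}$. In terms of the Gram matrix of all $2m$ vectors, $\vartheta(\tau)$ is the value of a bounded semidefinite program, for which half the identity is strictly feasible. Its dual therefore attains the same value. The dual minimizes $\frac1{2m}\sum_i(c_i+c_i')$ subject to
\[
\begin{pmatrix}\diag c&M-J\\(M-J)^\top&\diag c'\end{pmatrix}\succeq0,\qquad M_{ij}=0\text{ if }\dist(i,j)\ge\tau .
\]
Averaging a solution $(c,c',M)$ with $(c',c,M^\top)$, we may assume that $c=c'$ and that $M$ is symmetric. Then $-\diag c\preceq M-J\preceq\diag c$, and $c\ge0$ has mean at most $10^{-4}$.

\emph{The core.} The set $S_0=\{i:c_i\le0.01\}$ has at least $0.99m$ elements. The principal submatrices on $S_0$ satisfy $\|M_0-J_0\|\le0.01$. Here $J_0$ has rank one, with eigenvalue at least $0.99$ and unit eigenvector $u=\one/\sqrt{|S_0|}$. So $M_0$ has an eigenvalue $\lambda\ge0.98$, and all others lie in $[-0.01,0.01]$. Let $\xi$ be the unit eigenvector for $\lambda$ with $\langle\xi,u\rangle\ge0$. The component of $\xi$ orthogonal to $u$ has norm at most $0.01/0.98$, so $\|\xi-u\|\le0.02$. Hence the set $S_1=\{s\in S_0:\xi_s\ge1/(2\sqrt m)\}$ has at least $0.99m-4(0.02)^2m\ge\frac34m$ elements.

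Let $S$ be the support of $\xi$, and put $\mu_s=\xi_s^2$ and $P_{ss'}=M_{ss'}\xi_{s'}/(\lambda\xi_s)$. Then $P\one=\one$ and $\mu^\top P=\mu^\top$. Conjugation by $\diag\xi$ turns $P-\one\mu^\top$ into a principal submatrix of $M_0/\lambda-\xi\xi^\top$. Hence $\|P-\one\mu^\top\|_\mu\le0.01/0.98<\frac12$.

\emph{The proxies.} Let $\pi$ be the identity on $S_1$. Go through the nodes outside $S_1$ one at a time, and assign each to the nearest node of $S_1$ not yet used in this process. The set $B$ of nodes of $S_1$ that are never used has $2|S_1|-m\ge m/2$ elements. All of $B$ was available at every step, so $\dist(i,\pi(i))\le\delta_i:=\dist(i,B)$. Thus $\cN(\delta)\le\kappa_2$. Finally, $|\pi^{-1}(s)|\le2\le8m\mu_s$ on $S_1$, and no other node is a proxy. \qed

\section{Proof of Lemma~\ref{lem:pred}}
Let $(\sh a)^t=a^{t-1}$. We may assume $Y:=\|\dot z\|_2>0$. The extrapolated path is $p_i=z-(I-\sh^{\ell_i})^2z$, and $\|\dot p_i\|_2\le3Y$. The sequence $e_i=(\nabla f^i(z)-\nabla f^i(p_i))/L$ has finite support, and
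\[
\nabla f^i(z)-G_i[z]=L(I-\sh^{\ell_i})e_i,\qquad
\|e_i\|_2\le\|(I-\sh^{\ell_i})^2z\|_2,\qquad\|\dot e_i\|_2\le4Y .
\]
So the nodes with $\ell_i=1$ contribute at most $4LY$ in total.

Write $H=2^{k_0}$. For $k\ge0$, the nodes with $\ell_i=2^{k+1}$ are those with $2^kH\le\delta_i<2^{k+1}H$. They form a fraction $\varphi_k=\phi_{k+k_0}$ of the network, and $\varphi_k\le2^{-k}$ by \eqref{eq:Nbounds} and $\cN(\delta)\le H$. Let $E_k$ be the mean of their sequences $e_i$, or zero if there are none. It remains to bound $\|\sum_k\varphi_k(I-\sh^{2^{k+1}})E_k\|_2$.

We pass to Fourier series. With $\theta=|1-e^{\mathrm i\omega}|$, the multiplier of $I-\sh^\ell$ has modulus at most $\min\{2,\ell\theta\}$. Therefore
\[
\sum_k4^{-k}\|E_k\|_2^2\le Y^2\sup_{\theta>0}\sum_k16\min\{(2^k\theta)^2,(2^k\theta)^{-2}\}\le49Y^2 .
\]
For $j\ge0$, let $e_{jk}$ be the norm of the part of $E_k$ in the band $2^{-j}<\theta\le2^{1-j}$. Then
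\[
\sum_{j,k}4^{-k}e_{jk}^2\le49Y^2,\qquad\sum_j4^{-j}e_{jk}^2\le\|\dot E_k\|_2^2\le16Y^2 .
\]
So the array $A_{j+k_0,k+k_0}=He_{jk}/(7Y)$, $j\le k$, is admissible in \eqref{eq:N}. By Parseval's identity, the quantity to be bounded is at most
\[
\Big(\sum_j\Big(\sum_{k\ge j}2\varphi_ke_{jk}\Big)^2\Big)^{1/2}
+\Big(\sum_j\Big(\sum_{k<j}2^{k-j+2}\varphi_ke_{jk}\Big)^2\Big)^{1/2}.
\]
The first term is at most $14Y\cN(\delta)/H\le14Y$. By Cauchy--Schwarz, the second is at most $(\frac{16}3\sum_{j,k}4^{-k}e_{jk}^2)^{1/2}\le17Y$. The total error is at most $(4+14+17)LY$. \qed

\section{Proof of Lemma~\ref{lem:track}}
For arrays indexed by $S$, we use $\|\cdot\|_\mu$ inside $\tn{\cdot}$. Put $\tilde x=x-\one\bar x$, $\tilde y=y-\one\bar y$, and
\[
X=\tn{\tilde x},\qquad Y=\tn{\bar y},\qquad Z^2=\frac1m\sum_i\tn{\dot x_{\pi(i)}}^2 .
\]
These are finite, by induction on $t$. Delaying a sequence that vanishes for $t\le0$ does not increase its norm. Averaging \eqref{eq:track} with weights $\mu$ gives
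\begin{equation}\label{eq:avg}
\bar x^t=\bar x^{t-1}-\alpha\bar y^{t-1},\qquad\bar y^t=\bar y^{t-1}+\frac1m\sum_iv_i^t .
\end{equation}
The bound on $|\pi^{-1}(s)|$ gives $\frac1m\sum_i\tn{\tilde x_{\pi(i)}}^2\le8X^2$, and hence
\begin{equation}\label{eq:Z}
Z\le\alpha Y+2\sqrt8X .
\end{equation}

\emph{Sampling.} Let $G_i=G_i[x_{\pi(i)}]$ and $r_i^t=\|\dot p_i^t\|+\|\dot x_{\pi(i)}^{t-\ell_i}\|+\|\dot p_i^{t-\ell_i}\|$. Then $\frac1m\sum_i\tn{r_i}^2\le49Z^2$. Condition on $g$ and on all samples used in iterations before $t$, which determine the iterates up to $x^t$. By Assumption~\ref{A1} and Minkowski's inequality, $G_{ij}^t-G_{ij}^{t-1}$ has second moment at most $(Lr_i^t)^2$ over $j$. So the $v_i^t$ are conditionally independent, with mean $\dot G_i^t$ of norm at most $Lr_i^t$ and variance at most $(Lr_i^t)^2/b$. By Cauchy--Schwarz,
\[
\tn{\hat v}^2\le\frac8m\sum_i\tn{v_i}^2\le400(1+1/b)L^2Z^2 .
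\]
The martingale $N^t=\sum_{t'=1}^t\frac1m\sum_i(v_i^{t'}-\dot G_i^{t'})$ has $\E\|N^t\|^2\le49L^2Z^2/(mb)$ for $t<q'$. Since $q'\le mb$, we get $\tn N\le7LZ$.

\emph{Consensus.} The matrix $\tilde P=P^\nu-\one\mu^\top$ has norm at most $\beta=2^{-\nu}\le\frac12$. We have $\tilde y^t=\tilde P(\tilde y^{t-1}+\hat v^t)$ and $\tilde x^t=\tilde P(\tilde x^{t-1}-\alpha\tilde y^{t-1})$, both starting from zero. Hence $\tn{\tilde y}\le2\beta\tn{\hat v}$ and $X\le2\beta\alpha\tn{\tilde y}$. The choice of $\nu$ ensures $4\beta^2\sqrt{1+1/b}\le1$, so $X\le20\alpha LZ=Z/12$. With \eqref{eq:Z}, this gives $Z\le2\alpha Y$ and $X\le\alpha Y/6$.

\emph{Conclusion.} Since $G_i^0=\nabla f^i(w)$, equation \eqref{eq:avg} yields
\[
\bar y-\nabla f(\bar x)=(g-\nabla f(w))+N+\frac1m\sum_i(G_i-G_i[\bar x])+\Big(\frac1m\sum_iG_i[\bar x]-\nabla f(\bar x)\Big).
\]
The third term has norm at most $7\sqrt8LX\le20LX$, by smoothness. For the fourth, freeze $\bar x$ after time $q'-1$ and apply Lemma~\ref{lem:pred} to each realization. This bounds its norm by $35L\alpha Y$. The total is at most $\sqrt{q'}\sigma_0+(14+4+35)\alpha LY\le\sqrt{q'}\sigma_0+Y/4$. \qed

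\section{Proof of Theorems~\ref{th:main} and~\ref{th:online}}
The function $f$ is $L$-smooth, so \eqref{eq:avg} gives
\[
f(\bar x^{t+1})\le f(\bar x^t)-\frac\alpha2\|\nabla f(\bar x^t)\|^2-\frac\alpha2(1-\alpha L)\|\bar y^t\|^2+\frac\alpha2\|\bar y^t-\nabla f(\bar x^t)\|^2 .
\]
Lemma~\ref{lem:track} gives $\tn{\bar y-\nabla f(\bar x)}^2\le2q'\sigma_0^2+\frac18\tn{\bar y}^2$. Summing over an epoch,
\[
\tn{\nabla f(\bar x)}^2\le\frac2\alpha\E[f(\bar x^0)-f(\bar x^{q'})]+2q'\sigma_0^2 .
\]
Sum this over the epochs of a full run of $T$ iterations. The output $w$ is distributed as a uniformly chosen average iterate of that run, so
\[
\E h=\E\|\nabla f(w)\|^2\le\frac{480L\Delta}T+2\sigma_0^2\le\frac\epsilon2+2\sigma_0^2 .
\]
For finite sums $\sigma_0=0$. In the online case we may take $\sigma_0^2=\sigma^2/(mn)\le\epsilon/4$.

There are at most $1+T/q$ epochs. The expected number of samples is at most $mn(1+T/q)+6mbT$, and $mn/q\le q\le mb$. By Remark~\ref{rem:time}, the number of rounds is $\cO(D+DT/q+(H+\nu\tau)T)$. Lemma~\ref{lem:kappa}(a) gives $D/q\le12\kappa_1$ and $H=\cO(\kappa_1+\cN(\delta))$. In the online case, we also use $mn\le m+4\sigma^2/\epsilon$. \qed

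\section{Proof of Lemma~\ref{lem:red}}
The following smooth functions are used in this appendix and the next two.
\begin{itemize}
\item $\psi$ is nondecreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$.
\item $\chi$ is odd, with $0\le\chi'\le1$. It satisfies $\chi(u)=u$ on $[-1,1]$ and is constant on $[2,\infty)$. Thus $|\chi(u)|\le\min\{2,|u|\}$.
\item $\rho(x)=s(\|x\|)x/\|x\|$, where $s(r)=r$ on $[0,4]$, $0\le s'\le1$, and $s$ is constant on $[5,\infty)$. In every dimension, $\|\rho\|\le5$, the Jacobian $\rho'$ has norm at most $1$ and is $\cO(1)$-Lipschitz, and $\rho'(x)v\in\operatorname{span}\{x,v\}$.
\end{itemize}
We may assume $w^0=0$.

\emph{Flattening.} Let $g$ be $L'$-smooth, and let $E$ be a subspace with $\nabla g(E)\subseteq E$. Write $\Pi$ for the projection onto $E$, and put $r(x)=\|x-\Pi x\|$ and $\varphi=g\circ\Pi-g$. Since $\nabla(g\circ\Pi)(x)=\nabla g(\Pi x)\in E$, we have $|\varphi|\le L'r^2/2$ and $\|\nabla\varphi\|\le L'r$.

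Given $\eta\in(0,1)$, let $\zeta(r)=\psi(\eta\log(\eta/r))$. It equals $1$ near $0$, vanishes for $r\ge\eta$, and satisfies $|r\zeta'|+|r^2\zeta''|=\cO(\eta)$. Put $\tilde g=g+\zeta(r)\varphi$. Its values and gradients are within $\cO(L'\eta)$ of those of $g$. Almost everywhere, its Hessian is a convex combination of those of $g$ and $g\circ\Pi$, plus terms of norm $\cO(L'\eta)$. So $\tilde g$ is $L'(1+\cO(\eta))$-smooth. Moreover:
\begin{itemize}
\item $\tilde g=\tilde g\circ\Pi$ within a fixed positive distance of $E$. We say that $\tilde g$ is \emph{flat} near $E$.
\item If $E'\supseteq E$ and $\nabla g(E')\subseteq E'$, then $\nabla\tilde g(E')\subseteq E'$. Indeed, $\nabla\tilde g(x)$ is a combination of $\nabla g(x)$, $\nabla g(\Pi x)$ and $x-\Pi x$.
\item If $g$ is flat near a subspace $E''\subseteq E$, then so is $\tilde g$, because $\varphi=0$ near $E''$.
\end{itemize}
Apply this to $F^i$ with $E_i(0),\dots,E_i(R)$ in turn, with $\eta$ small. We obtain $2L_0$-smooth functions $\tilde F^i$, within $\Delta_0/2$ of $F^i$ in value and within $g_0/8$ in gradient. For some $0<r_0\le g_0/(8L_0)$, they satisfy $\tilde F^i=\tilde F^i\circ\Pi_{i,t}$ within distance $r_0$ of $E_i(t)$, where $\Pi_{i,t}$ is the projection onto $E_i(t)$. Let $\tilde F$ be their mean.

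\emph{Embedding.} Let $\Lambda:\R^p\to\R^d$ be a uniformly random linear isometry. For a large number $a$, independent of $d$, put
\[
\xi(x)=\Lambda^\top a\rho(x/a),\qquad f^i(x)=\tilde F^i(\xi(x))+\tfrac{L_0}2\max\{\|x\|-a,0\}^2 .
\]
On the range of $\xi$ we have $\|\nabla\tilde F^i\|=\cO(L_0a)$. So $f^i$ is $C_1L_0$-smooth for an absolute constant $C_1$. The gap of $f$ is at most $2\Delta_0$. We claim that
\begin{equation}\label{eq:big}
\|\nabla f(x)\|\ge g_0/4\quad\text{whenever }\dist(\xi(x),E_*)\le r_0 .
\end{equation}
If $\|x\|\le a+g_0/(2L_0)$, then $\xi=\Lambda^\top$ near $x$, and (O3) gives $\|\nabla f(x)\|\ge g_0-\frac{g_0}8-\frac{g_0}8-\frac{g_0}2$. Otherwise the radial derivative of $f$ at $x$ is at least
\[
\frac{g_0}2+\frac{s'(\|x\|/a)}{\|a\rho(x/a)\|}\langle\nabla\tilde F(\xi),\xi\rangle .
\]
The denominator is at least $\max\{a,\|\xi\|\}$. By (O1), the expression is at least $g_0/4$ when $a$ is large.

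\emph{Hiding.} Fix the algorithm's random bits, and let each node stop querying after $Q$ calls. Consider an ideal execution in which the calls of node $i$ after exactly $t$ rounds are answered with $\tilde F^i\circ\Pi_{i,t}$ in place of $\tilde F^i$. By (O2) and induction, everything node $i$ sees before round $t+1$ is a function of the restriction of $\Lambda$ to $E_i(t)$. Given that restriction, $\Lambda$ maps each unit vector orthogonal to $E_i(t)$ to a uniform unit vector orthogonal to $\Lambda E_i(t)$. So each such query $x$ satisfies
\[
\E\dist(\xi(x),E_i(t))^2\le25a^2p/(d-p).
\]
The mean output $\bar x$ depends only on the restriction of $\Lambda$ to $E_*$, so the same bound holds for $\bar x$ and $E_*$. For large $d$, Markov's inequality and a union bound show that, with probability at least $\frac12$, all these distances are below $r_0$. In that event the real and ideal executions coincide. By \eqref{eq:big}, some fixed $\Lambda$ gives $\E\|\nabla f(\bar x)\|^2\ge g_0^2/32$.

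Finally, rescale the values and the argument so that the smoothness bound becomes $L$ and the gap bound becomes $\Delta$. This multiplies squared gradients by $L\Delta/(2C_1L_0\Delta_0)$. Hence $\E h\ge L\Delta g_0^2/(128C_1L_0\Delta_0)$, which exceeds $\epsilon$ if $C>128C_1$. \qed

\section{Proof of Lemma~\ref{lem:ob1}}
Let $U_i,V_i$ attain $\vartheta=\vartheta(\tau)$, and let $\bar U,\bar V$ be their means. We first make the two means equal. With $\Pi$ the projection onto $\bar U^\perp$, put
\[
U_i'=(\langle U_i,\bar V\rangle,\ \Pi U_i),\qquad V_j'=(\langle\bar U,V_j\rangle,\ \vartheta V_j-\langle\bar U,V_j\rangle\bar V).
\]
The second component of $V_j'$ is orthogonal to $\bar U$, so $\langle U_i',V_j'\rangle=\vartheta\langle U_i,V_j\rangle$. The new vectors have norm at most $3$. Both families have mean $\vartheta e$, where $e=(1,0)$.

The variables are vectors $x_0,\dots,x_{T-1}$ in this space and scalars $u_1,\dots,u_T$. With $u_0:=1$, define
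\[
F^i=\sum_{s=0}^{T-1}\Big[\vartheta\big(\tfrac12\|x_s\|^2+u_{s+1}^2\big)-\big\langle\psi(u_s)U_i'+\chi(u_{s+1})V_i',\ \rho(x_s)\big\rangle\Big].
\]
As in \cite{peng}, the local data enter linearly, so the average can be computed exactly. It is $F=\vartheta\Phi$, where
\[
\Phi=\sum_{s=0}^{T-1}\Big[\tfrac12\|x_s\|^2+u_{s+1}^2-c_s\langle e,\rho(x_s)\rangle\Big],\qquad c_s=\psi(u_s)+\chi(u_{s+1})\in[-3,3].
\]
Each variable occurs in at most two summands, so $L_0=\cO(1)$. The function $\Phi$ is a positive definite quadratic plus a function with bounded gradient, and $\Phi\ge\Phi(0)-\frac92T$. Thus (O1) holds with $\Delta_0=\cO(\vartheta T)$.

\emph{Subspaces.} Write $t=s\tau+r$ with $0\le s<T$ and $0\le r<\tau$. In $E_i(t)$, the variables $x_0,\dots,x_{s-1}$ and $u_1,\dots,u_s$ are free, $x_s$ lies in $\operatorname{span}\{U_j':\dist(i,j)\le r\}$, and all later variables vanish. The inclusions between these subspaces in (O2) are clear. At a point of $E_i(t)$, we have
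\[
\nabla_{x_s}F^i\in\operatorname{span}\{x_s,U_i'\},\qquad\partial_{u_{s+1}}F^i=-\langle V_i',\rho(x_s)\rangle=0,
\]
the latter because $r<\tau$. The derivatives in all later variables vanish. This proves (O2). Also $u_T=0$ on $E_*$.

\emph{Large gradient.} Suppose that $u_T=0$ and $\|\nabla\Phi\|\le\varepsilon$, for a small absolute constant $\varepsilon$. Then $\|x_s-c_s\rho'(x_s)e\|\le\varepsilon$, so $\|x_s\|<4$ and $\rho$ is the identity near $x_s$. Hence $p_s=\langle e,\rho(x_s)\rangle$ satisfies $|p_s-c_s|\le\varepsilon$. With $p_T:=0$,
\[
\partial_{u_s}\Phi=2u_s-\chi'(u_s)p_{s-1}-\psi'(u_s)p_s .
\]
If $u_s\le0$, then $p_{s-1}\ge u_s-\varepsilon$ and $\psi'(u_s)=0$, so $\partial_{u_s}\Phi\le u_s+\varepsilon$. It follows that every $u_s\ge-2\varepsilon$ and every $p_s\ge-3\varepsilon$. Now take the first $s\ge1$ with $u_s<\frac12$. Then $\chi'(u_s)=1$ and $p_{s-1}\ge1+u_s-\varepsilon$, so $\partial_{u_s}\Phi\le-\frac12+\cO(\varepsilon)$. This is a contradiction. Hence (O3) holds with $g_0=\varepsilon\vartheta$, and the cost is $\cO(T/\vartheta)$. \qed

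\section{Proof of Lemma~\ref{lem:ob2}}
The construction has a \emph{clock} $z\in\R$, \emph{locks} $u_1,\dots,u_T$, and \emph{keys} $y_{js}$. The clock can advance only past open locks, and the next lock opens only with a key that is valid at the current clock value. Keys are supplied by distant nodes, once these have heard of an earlier lock.

\emph{Normalization.} Let $B$ and $(A_{jk})$ attain $\kappa_2$, with $A_{jk}=0$ on empty levels, and put $\delta_i=\dist(i,B)$. For large $C$, Lemma~\ref{lem:kappa}(a) gives $\kappa_2\ge1$. Choose $H=2^{k_0}$ with $\kappa_2/2<H\le\kappa_2$, and delete the entries with $j<k_0$. Since $\sum_{j<k_0}A_{jk}^2\le H^2/4$ and $\sum_k\phi_k\le\frac12$, this lowers the square root of the objective in \eqref{eq:N} by at most $H/4$.

Now subtract $k_0$ from the indices $j$ and $k$, and divide the array by $H$. Both constraints in \eqref{eq:N} still hold. Level $k\ge0$ now consists of a fraction $\phi_k$ of the nodes, all with $\delta_i\ge2^kH$. The highest nonempty level $\bar k$ satisfies $2^{\bar k}H\le D$. Put
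\[
a_j=\sum_k\phi_kA_{jk},\qquad A_k=\Big(\sum_jA_{jk}^2\Big)^{1/2},\qquad\phi=\sum_k\phi_k .
\]
Then $\frac9{16}\le\sum_ja_j^2\le4$. By \eqref{eq:tail}, $\phi\le2\kappa_1/H\le4/C$, so $\phi$ is as small as we wish.

\emph{Notation.} The keys are indexed by $0\le j\le\bar k$ and $0\le s\le T$. We set $u_l=0$ for $l>T$. For $l\le0$, any factor $\psi$ evaluated at a multiple of $u_l$ is read as $1$. Let $\beta(r)=\psi(r+1)-\psi(r)$. It is nonnegative, supported in $(-1,1)$, and its integer translates sum to $1$. Define
\[
\beta_{js}(z)=\beta(2^{-j}z-s),\qquad\Xi(z,y)=\sum_{j,s}\beta_{js}(z)y_{js}^2,\qquad\Psi(u)=\int_0^u\psi .
\]
If $l\ge1$ is an odd multiple of $2^k$, let $\Gamma_l(z)=A_k\psi(2^{-k}(z-l))$. For each $k$ and $z$, at most one of these has a nonzero derivative. So the first constraint gives $\|\Gamma'\|,\|\Gamma''\|=\cO(1)$. Finally, let
\[
\mathcal H(r)=\max\{\langle w,r\rangle-\tfrac12\|w\|^2:w\ge0,\ \|w\|\le1\}.
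\]
This function is nonnegative and $1$-smooth, with $\nabla\mathcal H(r)=r_+/\max\{1,\|r_+\|\}$.

\emph{Nodes in $B$.} These hold $\frac m{|B|}F_0$, where $F_0=\frac12\|y\|^2+F_1+F_2+F_3+F_4$ and
\begin{align*}
F_1&=C_0\int_0^z\sum_{l\in\mathbb Z}\beta(r-l)(1-2\psi(u_l))\,dr,\\
F_2&=\sum_{l=1}^T\Big[\tfrac12\min\{u_l,0\}^2-\chi(\max\{u_l,0\})^2-\psi(u_{l+1})(2+\chi(u_l))\Big],\\
F_3&=\mathcal H(r),\qquad r_l=\Gamma_l(z)-\Psi(u_l)\quad(1\le l\le T),\\
F_4&=-\eta\,\Xi(z,\rho(y))\sum_{l=1}^T\beta(z-l)(2+\chi(u_l)).
\end{align*}
Here $\eta\le1$ is a small absolute constant. For each $z$, at most two translates of any one bump are nonzero. So all four terms are $\cO(1)$-smooth, $\|\nabla F_4\|=\cO(\eta)$, and $|\partial_z(F_3+F_4)|\le C_1$ for an absolute constant $C_1$. We take $C_0=2C_1+2$. Each of the four terms is nonincreasing in every $u_l$.

\emph{Distant nodes.} For $j\le k$, let $c=c(k,j,s)$ be the largest odd multiple of $2^k$, possibly negative, that is at most $s2^j-2^{k+1}$. Whenever $\beta_{js}(z)\ne0$,
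\begin{equation}\label{eq:window}
c+2^k<z<(s+1)2^j<c+5\cdot2^k .
\end{equation}
The nodes of level $k$ hold
\[
g_k=-\sum_{j\le k}\sum_s\beta_{js}(z)\,\psi(u_{c}/A_k)\,A_{jk}^2\,\chi(y_{js}/A_{jk}),
\]
where terms with $A_{jk}=0$ are omitted. All remaining nodes hold the zero function.

We check that $g_k$ is $\cO(1)$-smooth. At any point, at most two terms per $j$ are active. The $yy$ block of the Hessian is diagonal with bounded entries. Put $S_1=\sum_j4^{-j}A_{jk}^2\le1$ and $S_2=\sum_jA_{jk}^2/A_k^2=1$. Up to absolute constants, the $zz$, $zy$, $uu$, $uy$ and $zu$ blocks have Frobenius norms at most $S_1$, $\sqrt{S_1}$, $S_2$, $\sqrt{S_2}$ and $\sqrt{S_1S_2}$. Thus $L_0=\cO(1)$.

The average is $F=F_0+g$, where $g=\sum_k\phi_kg_k$ is $\cO(\phi)$-smooth and vanishes at $y=0$. Hence
\begin{equation}\label{eq:g}
\nabla g(z,u,y)=(0,0,-e)+\cO(\phi\|y\|),\qquad e_{js}=\beta_{js}(z)\sum_k\phi_kA_{jk}\psi(u_c/A_k),\qquad\|e\|\le2 .
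\end{equation}

\emph{Condition (O1).} We have $F(0)=0$, $F_1+F_2\ge-\cO(T)$, $F_3\ge0$ and $F_4\ge-\cO(1)$. By \eqref{eq:g}, $\frac12\|y\|^2+g\ge-\cO(1)$. So $\Delta_0=\cO(T)$. Next, $\nabla F$ differs from $(0,\min\{u,0\},y)$ by a bounded vector field. Also $\partial_{u_l}F=0$ for large $u_l$, and $\partial_zF=C_0\operatorname{sign}z$ for large $|z|$. So $\langle\nabla F(x),x\rangle$ is bounded below.

\emph{Condition (O2).} Put $\lambda(t)=6\cdot2^{\bar k}+6t/H$. Let $E_i(t)$ be spanned by the clock, the locks with $l\le\lambda(t-\delta_i)$, and the keys with $(s+1)2^j\le\lambda(t)-1$. The inclusions between these subspaces hold because $\delta$ changes by at most one along an edge. For invariance, fix a point of $E_i(t)$.

If $i$ has level $k$, then $\partial_{u_l}g_k=0$ whenever $u_l=0$. The derivative in $y_{js}$ can be nonzero only if $c\le0$ or $u_c\ne0$. In both cases $c\le\lambda(t)-6\cdot2^k$. By \eqref{eq:window}, this key belongs to $E_i(t)$.

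If $i\in B$, then $\partial_{y_{js}}F_0=0$ whenever $y_{js}=0$. For $l>\lambda(t)$ we have $u_l=u_{l+1}=0$, so only $F_4$ could have a nonzero derivative in $u_l$. That would require $z>l-1$, and also $z<(s+1)2^j\le\lambda(t)-1$ for some nonzero key. This is impossible.

\emph{Condition (O3).} The hypothesis on $R$ gives $\lambda(R)<T$, so $u_T=0$ on $E_*$. Suppose that $u_T=0$ and $\|\nabla F\|\le\varepsilon$. We choose $\eta$ small, then $\varepsilon$ much smaller than $\eta$, and then $C$ so that $\phi\le\varepsilon$. All three are absolute constants.
\begin{enumerate}
\item By \eqref{eq:g}, the gradient in $y$ gives $\|y\|\le3$ and $\|y-e\|=\cO(\eta)$. Then \eqref{eq:g} also shows that the gradient of $F_0$ in $(z,u)$ has norm at most some $\varepsilon'=\cO(\varepsilon)$. By monotonicity, the same bound holds for the $u$-gradient of each of $F_1,\dots,F_4$ separately.

\item If $u_l\le1$, then $|\partial_{u_l}F_2|\ge|u_l|$. So each lock is either \emph{closed}, meaning $|u_l|\le\varepsilon'$, or \emph{open}, meaning $u_l>1$. If lock $l$ were closed and lock $l+1$ open, we would have $\partial_{u_l}F_2\le-1$. Hence the open locks are exactly those with $l\le l^*$, for some $0\le l^*<T$.

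\item Now $\partial_zF_1=C_0(2\sum_{l>l^*}\beta(z-l)-1)$, and this has modulus at most $C_1+1=C_0/2$. So the sum lies in $[\frac14,\frac34]$. It follows that $l^*<z<l^*+1$ and $\beta(z-l^*-1)\ge\frac14$.

\item If $r_l>0$, then $l<z$, so lock $l$ is open and $\Psi'(u_l)=1$. Hence $\|\nabla_uF_3\|=\min\{1,\|r_+\|\}$, and every $r_l\le\varepsilon'<\frac14$. Suppose that $\beta_{js}(z)\ne0$, $A_{jk}>0$ and $c=c(k,j,s)\ge1$. By \eqref{eq:window}, lock $c$ is open and $\Gamma_c(z)=A_k$. So $u_c\ge\Psi(u_c)+\frac14\ge A_k$, and $\psi(u_c/A_k)=1$. Therefore $e_{js}=a_j\beta_{js}(z)$ for all $j$ and $s$.

\item It follows that $\Xi(z,e)=\sum_ja_j^2\sum_s\beta_{js}(z)^3\ge\frac9{64}$. The function $\sqrt{\Xi(z,\cdot)}$ is $1$-Lipschitz and $\rho(y)=y$, so $\Xi(z,\rho(y))\ge\frac19$ for small $\eta$. Then $\partial_{u_{l^*+1}}F_4\le-\eta/36$, which contradicts item 1.
\end{enumerate}
Thus (O3) holds with $g_0=\varepsilon$, and the cost is $\cO(T)$. \qed

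\section{Proof of Theorem~\ref{th:lower}}
Suppose the algorithm uses $R$ rounds. We first show that $R\ge D/2$. As in the proof of Lemma~\ref{lem:kappa}(a), choose a node $o$ such that at least half of the nodes are at distance at least $D/2$ from it. Let $\xi=\pm\sqrt{2L\Delta}\,e_1$ with a random sign. Put $f^i(x)=\frac L2\|x\|^2$ for $i\ne o$, and $f^o(x)=\frac L2\|x\|^2-m\langle\xi,x\rangle$. The gap at the origin is $\Delta$, and $h=\frac1m\sum_i\|Lx_i-\xi\|^2$. If $R<D/2$, at least half of the outputs are independent of $\xi$. Then $\E h\ge L\Delta>\epsilon$.

Next let $c>0$ be a small absolute constant, and let $\tau$ attain $\kappa_1$. Then $\tau\le D$, since $\vartheta$ vanishes beyond $D$. Lemmas~\ref{lem:red} and~\ref{lem:ob1} with $T=\lfloor c\,\vartheta(\tau)K\rfloor$ give
\[
R\ge T\tau\ge c\kappa_1K-D .
\]
If $\kappa_2\ge C\kappa_1$, then Lemmas~\ref{lem:red} and~\ref{lem:ob2} with $T=\lfloor cK\rfloor$ give
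\[
R\ge\kappa_2T/12-D\ge c\kappa_2K/12-2D,
\]
where we used $\kappa_2\le D$. Both bounds are trivial when $T=0$. Together with $R\ge D/2$, they give $R=\Omega(D+\kappa K)$. \qed

\end{document}
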